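\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\refname}{Bibliography}
\title{On the growth of Sobolev norms for the cubic fractional Schr\"odinger equation on the circle in the whole energy-subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $i\partial_tu=|D|^\alpha u+|u|^2u$ on the circle. For every $\alpha\in(\frac12,1)$ and $s>\frac12$, we prove that all $H^s$ solutions are global, and that their $H^s$ norm is $O(|t|^{\frac{2s-\alpha}{2\alpha-1}+\eps})$. Global existence was known for $\alpha>\frac23$, with a larger growth exponent. The value $\alpha=\frac12$ is the energy-critical one. The proof measures the transfer of mass only across frequencies near which the solution is small, and selects these frequencies at each time by a variational principle.\par
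\textbf{MSC 2020:} 35Q55, 35B45, 35R11.\par
\textbf{Keywords:} fractional Schr\"odinger equation, weak dispersion, growth of Sobolev norms, interaction Morawetz estimates.
\end{abstract}

\section{Introduction}

The conservation laws of a Hamiltonian PDE usually control a single Sobolev norm. One then asks whether the higher norms stay finite, and how fast they can grow. We study both questions for
\begin{equation}\label{eq}
i\partial_tu=|D|^\alpha u+|u|^2u,\qquad u(0)=u_0,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
where $|D|^\alpha$ is the Fourier multiplier of symbol $\omega(k)=|k|^\alpha$. This is one of the models of wave turbulence of Majda, McLaughlin and Tabak \cite{MMT}. The mass $\|u\|_{L^2}^2$ and the energy $\frac12\||D|^{\alpha/2}u\|_{L^2}^2+\frac14\|u\|_{L^4}^4$ are conserved, so solutions are bounded in $H^{\alpha/2}$. Scaling singles out the space $H^{(1-\alpha)/2}$. Hence \eqref{eq} is energy-subcritical exactly when $\alpha>\frac12$.

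For $1<\alpha<2$, global well-posedness is proved in \cite{DET}, and bounds on high Sobolev norms in \cite{Th,EGT}; see \cite{Wa} for higher-dimensional tori. For $\alpha=1$ there is no dispersion. Thirouin \cite{Th} proved an upper bound $e^{Ct^2}$ in that case, and Chen \cite{Ch} recently constructed solutions whose $H^s$ norms, $\frac12<s<\frac32$, grow exponentially.

For $\alpha<1$, the best result that we know of is again due to Thirouin \cite{Th}. If $\frac23<\alpha<1$, smooth solutions are global, and for every integer $n\ge0$,
\begin{equation}\label{old}
\|u(t)\|_{H^{\alpha+n}}\lesssim(1+|t|)^A,\qquad A=\frac{2n(23\alpha-2)}{(2\alpha-1)(3\alpha-2)}+\frac{10\alpha}{3\alpha-2}.
\end{equation}
Appendix B of \cite{Th} raises the possibility of going down to $\alpha=\frac12$. Our main theorem covers all of this range.

\begin{thm}\label{main}
Let $\alpha\in(\frac12,1)$, $s>\frac12$ and $u_0\in H^s(\T)$. Then \eqref{eq} has a unique solution $u\in\mathcal C(\R,H^s(\T))$, which is smooth if $u_0$ is smooth. For every $\eps>0$,
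\begin{equation}\label{bound}
\|u(t)\|_{H^s}\le C(1+|t|)^{\frac{2s-\alpha}{2\alpha-1}+\eps},\qquad t\in\R,
\end{equation}
where $C$ depends only on $\alpha$, $s$, $\eps$ and $\|u_0\|_{H^s}$.
\end{thm}

For $\frac12<\alpha\le\frac23$, even the global existence of smooth solutions appears to be new. For $\alpha>\frac23$, the exponent $\frac{2n+\alpha}{2\alpha-1}+\eps$ improves on \eqref{old}: as $\alpha\to1$, it replaces $42n+10$ by $2n+1+\eps$. We do not claim that it is optimal, and we prove nothing for $\alpha\le\frac12$.

The sign of the nonlinearity only serves to bound the $H^{\alpha/2}$ norm, so we also obtain a result for the focusing equation.

\begin{thm}\label{foc}
Let $\alpha\in(\frac12,1)$, $s>\frac12$, and let $u\in\mathcal C([0,T),H^s(\T))$ solve $i\partial_tu=|D|^\alpha u-|u|^2u$. If $u$ is bounded in $H^{\alpha/2}$, then \eqref{bound} holds on $[0,T)$, with $C$ depending also on this bound. In particular, $H^s$ data which are small in $H^{\alpha/2}$ give global solutions satisfying \eqref{bound}.
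\end{thm}

Here is an informal description of the difficulty. The perturbative local theory stops at the regularity $\frac{2-\alpha}4$ (see \cite{Th}, and \cite{CHKL} for $\alpha>1$), which lies above the energy space when $\alpha<\frac23$. Moreover $\omega$ is concave on each half-line. Wave packets of \eqref{eq} therefore obey a \emph{focusing} Schr\"odinger equation, and one must expect solitons at high frequencies. The small data theory of Ifrim and Tataru for general dispersion relations \cite{IT4} requires the opposite sign. After rescaling the frequency $N$ to $1$, we have to follow a solution of $L^2$ size $\epsilon=N^{1/2-\alpha}$ during a time $N^\alpha$. This is an arbitrarily large power of $1/\epsilon$ when $\alpha$ is close to $\frac12$. The lifespan $\epsilon^{-8}$ obtained in \cite{IT2} for focusing Schr\"odinger-type flows would correspond to $\alpha\ge\frac47$.

We avoid estimating the self-interaction of solitons altogether. By conservation of mass and momentum, interactions among frequencies larger than $n$ do not change
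\[\Phi(n)=\sum_k(k-n)_+|\hat u(k)|^2.\]
At each time, we choose $n$ so as to maximize $\Phi(n)-\Lambda(n-c)^2$. Since the second difference of $\Phi$ is $|\hat u(n)|^2$, the solution has little mass near the maximizer, at every scale. The motion of the maximizer costs nothing when the maximum is differentiated in time. The interactions which remain pair up into products of waves with different velocities. We bound these by an interaction Morawetz functional, whose frequency cutoffs are selected in the same way. The resulting estimate improves itself, and can be iterated as often as needed.

Several ingredients are borrowed. Interaction Morawetz estimates come from \cite{CKSTT}, and from \cite{PV} in dimension one. Their frequency-localized use as a source of bilinear bounds for one-dimensional cubic flows is due to Ifrim and Tataru \cite{IT1,IT2,IT4}, whose work is the closest to ours in method. Frequency envelopes are due to Tao \cite{Tao}. The maximum above is a classical sup-convolution \cite{LL}, and our quartic correction is in the spirit of the modified energies of \cite{OV,Th}. The new point is the variational choice of moving cutoffs, together with the iteration that it permits.

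Section \ref{s2} contains the estimates at a fixed time, and Section \ref{s3} the bilinear estimates. The theorems are proved in Section \ref{s4}. The Appendix discusses the thresholds $\frac23$ and $\frac12$.

\section{Transfer of mass across sparse frequencies}\label{s2}

\subsection{Notation and a majorant kernel}
We fix $\alpha\in(\frac12,1)$ and put $\eta=\alpha-\frac12$. The measure on $\T$ has total mass $1$, $(f,g)=\int f\bar g$, and $\jp k=\max(1,|k|)$. Dyadic numbers are $1,2,4,\dots$, and intervals of frequencies are intervals of integers. We write $f_I=P_If$ for the sharp Fourier projection onto $I$. We set $\Delta_1=P_{[-1,1]}$, and $\Delta_N=P_{N/2<|k|\le N}$ for dyadic $N\ge2$.

Until Section \ref{end}, $u$ is a smooth solution of \eqref{eq} on a compact time interval $\mathcal T$ of length at most $1$, and
\begin{equation}\label{env}
\sum_{\jp k\ge N}|\hat u(t,k)|^2\le e(N)\qquad\text{for all dyadic $N$ and all $t\in\mathcal T$}.
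\end{equation}
The \emph{envelope} $e:[1,\infty)\to(0,\infty)$ is such that $N^\alpha e(N)$ is nonincreasing, and $N^{\sigma'}e(N)$ is nondecreasing for some $\sigma'$. Implicit constants may depend on $\alpha$, $\sigma'$ and an upper bound for $e(1)$. Thus $e(N)\lesssim N^{-\alpha}$, and $e(N)\sim e(N')$ if $N\sim N'$. Bernstein's inequality gives
\begin{equation}\label{bern}
\|u_I\|_{L^\infty}^2\lesssim N^{1-\alpha},\qquad\|u_I\|_{L^4}\lesssim1\qquad\text{for }I\subset[-N,N].
\end{equation}
The notation $X\lessapprox Y$ means $X\le C(K\log(2+R))^CY$. Here $R$ is the size of the frequencies under consideration, and $K\ge1$ is the sparseness parameter defined below, when there is one.

All our convolution kernels will be dominated by
\[\kappa(x)=\frac{c}{|x|\log^2(30/|x|)}\quad(|x|\le\pi),\qquad\text{normalized by }\int\kappa=1.\]
This function decreases in $|x|$, is bounded below, and satisfies $\kappa*\kappa(x)\le2\kappa(x/2)\le4\kappa(x)$. Define
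\[\M f=\kappa*|f|,\qquad b(f,g)=\iint\kappa(x-y)|f(x)|^2|g(y)|^2\,dx\,dy.\]
We have $\M\M f\le4\M f$ and $(\M f)^2\le\M(|f|^2)$. By Cauchy--Schwarz,
\begin{equation}\label{cs}
\int\M f\,\M g\,\M f_1\,\M g_1+\int\M(fg)\,\M f_1\,\M g_1\lesssim b(f,f_1)^{1/2}\,b(g,g_1)^{1/2}.
\end{equation}

\begin{lem}\label{mult}
Let $\chi:\Z\to\mathbb C$ be supported in $[-R,R]$. Denote by $V_1$ and $V_2$ the $\ell^1$ norms of its first and second differences. Then, pointwise,
\[|\chi(D)f|\lessapprox V_1\,\M f,\qquad|[\chi(D),w]f|\lessapprox V_2\,\M(w')\,\M f.\]
\end{lem}

\begin{proof}
Summing by parts, the kernel $\check\chi(y)$ is $O(V_1\min(R,|y|^{-1}))$ and $O(V_2\min(R^2,|y|^{-2}))$. The first claim follows from $\min(R,|y|^{-1})\lesssim\log^2(2+R)\kappa(y)$. For the second, $|w(x-y)-w(x)|\lesssim\M(w')(x)/\kappa(y)$ because $\kappa$ decreases, and $\min(R^2,|y|^{-2})\lessapprox\kappa(y)^2$.
\end{proof}

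We use this lemma constantly. For instance, if $I'\subset I$ are intervals, then $|f_{I'}|\lessapprox\M(f_I)$ and $b(f_{I'},g)\lessapprox b(f_I,g)$.

\subsection{A pairing lemma}
For $a\in\Z$ and dyadic $\ell$, let $a_\ell$ be a multiple of $\ell$ nearest to $a$, and set
\[B[f](a,\ell)=\max\big\{b(f_I,f_J):\ I,J\subset[a-4\ell,a+4\ell]\text{ intervals},\ \operatorname{dist}(I,J)\ge\ell/16\big\}.\]
We abbreviate $B[u]$ to $B$. If $k_1-k_2+k_3-k_4=0$, then
\begin{equation}\label{diam}
\operatorname{diam}\{k_1,k_2,k_3,k_4\}=|k_1-k_2|+|k_1-k_4|,\quad|k_1-k_2|=|k_3-k_4|,\quad|k_1-k_4|=|k_2-k_3|.
\end{equation}

\begin{lem}\label{pair}
Let $f_1,\dots,f_4$ have spectra in $[a-3\ell,a+3\ell]$, and suppose that two of these spectra are at distance at least $\ell/5$. Assume that $|P_If_j|\le\M(u_{I^*})$ for all $j$ and all intervals $I\subset[a-3\ell,a+3\ell]$, where $I^*$ is the $\ell/200$-neighbourhood of $I$. Then
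\[\Big|\int f_1\bar f_2f_3\bar f_4\Big|\lessapprox B(a,\ell).\]
If three of the $f_j$ satisfy the assumption with $h=P_{\jp k\ge M}u$ in place of $u$, the bound can be replaced by $B(a,\ell)^{1/2}B[h](a,\ell)^{1/2}$.
\end{lem}

\begin{proof}
Cut $[a-3\ell,a+3\ell]$ into $O(1)$ intervals of diameter at most $\ell/200$, and expand the integral. Consider a nonzero term, given by intervals $I_1,\dots,I_4$. By \eqref{diam}, for one of the pairings $\{12,34\}$ and $\{14,23\}$, both pairs of intervals contain points at distance at least $\ell/10$. The corresponding $I_j^*$ are at distance at least $\ell/16$, and \eqref{cs} applies. In the second case, one of the two pairs involves only $h$.
\end{proof}

Put $\phi_n(k)=(k-n)_+$. The next lemma contains the basic cancellation.

\begin{lem}\label{kink}
Let $L$ be dyadic, $W\subset[n-L,n+L]$ an interval, $v=u_W$, and $w$ a real trigonometric polynomial of degree $O(L)$. Then
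\[\big|\Im(|v|^2v,w\,\phi_n(D)v)\big|\lessapprox\|w\|_{L^\infty}\sum_{\ell\le L}\ell\,B(n_\ell,\ell)+\int\M(w')(\M v)^4.\]
\end{lem}

\begin{proof}
Let $X(f)=\Im(|f|^2f,w\phi_n(D)f)$ and $v^\ell=P_{[n-\ell,n+\ell]}v$. Since $X(v^{1/2})=0$, we have $X(v)=\sum_{\ell\le L}(X(v^\ell)-X(v^{\ell/2}))$. Split $v^\ell$ into four pieces, according as $k\le n$ (left) or $k>n$ (right), and as $|k-n|\le\ell/2$ (inner) or not (outer). Every term of $X(v^\ell)-X(v^{\ell/2})$ contains an outer piece. It vanishes unless its last factor is a right piece.

The terms made only of right pieces add up, over all $\ell$, to $X(f)$ with $f=P_{k>n}v$. As $\phi_n(D)f=-if'-nf$,
\[X(f)=\int w|f|^2\Re(f\bar f')=-\frac14\int w'|f|^4,\]
which is acceptable.

Every other term contains an outer piece and a piece on the opposite side of $n$. Their spectra are at distance at least $\ell/2$. Write $w=w_1+w_2$, where $w_1$ collects the frequencies $|k|\le\ell/200$, and let $g$ be the last piece. Lemma \ref{mult} gives $|w_2|\lessapprox\ell^{-1}\M(w')$ and $|\phi_n(D)g|\lessapprox\ell\,\M v$. So $w_2$ contributes to the last term of the statement. For $w_1$, we apply Lemma \ref{pair} with $f_4=w_1\phi_n(D)g$. This is allowed because
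\[|P_If_4|=|P_I(w_1\phi_n(D)g_{I^*})|\lessapprox\ell\,\|w\|_{L^\infty}\M(u_{I^*}).\qedhere\]
\end{proof}

\subsection{The flux estimates}
Let $m(a,L)=\sum_{|k-a|\le L}|\hat u(k)|^2$.

\begin{defn}
The pair $(a,\ell)$ is \emph{$K$-sparse} at time $t$ if
\[m(a,L)\le KL\,\frac{e(|a|)}{|a|}\qquad\text{whenever }\ell\le L\le|a|/2.\]
The condition is empty if $\ell>|a|/2$. A frequency $n$ is $K$-sparse if $(n,1)$ is.
\end{defn}

By \eqref{env}, $m(a,|a|/2)\lesssim e(|a|)$ for $a\neq0$, so the condition is automatic, up to a constant, when $L\sim|a|$. This has two consequences for a $K$-sparse pair $(a,\ell)$.
\begin{itemize}
\item[(S1)] If $\ell'\ge\ell$ and $|a'-a|\lesssim\ell'$, then $(a',\ell')$ is $CK$-sparse.
\item[(S2)] If $1\le\ell'\le\min(\ell,|a|)$, then $(a,\ell')$ is $CK\min(\ell,|a|)/\ell'$-sparse.
\end{itemize}
Let $B^K(a,\ell)$ equal $B(a,\ell)$ at the times when $(a,\ell)$ is $K$-sparse, and $0$ at the other times. For $a\ne0$, define
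\begin{equation}\label{F}
F^K(a)=\sum_{\ell\text{ dyadic}}\Big(1+\frac\ell{|a|}\Big)^\eta\sum_{\substack{a'\in\ell\Z\\|a'-a|\le\ell+|a|/2}}\frac{\ell}{\ell+|a'-a|}\,B^K(a',\ell).
\end{equation}
The factor $(1+\ell/|a|)^\eta$ is only there to absorb powers of $\log\ell$ when $\ell\gg|a|$. Finally, put
\[\tau(p)=\sum_{k>p}|\hat u(k)|^2,\qquad\Phi(n)=\sum_k\phi_n(k)|\hat u(k)|^2,\]
so that $\Phi(n)-\Phi(n+1)=\tau(n)$.

\begin{prop}\label{flux}
Let $r\le|a|/8$ be dyadic and $v=P_{[a-2^{10}r,a+2^{10}r]}u$. Let the frequencies $n_j\in[a-r,a+r]$ be $K$-sparse at time $t$. The following bounds hold at that time, with logarithmic losses in $|a|$.
\begin{itemize}
\item[\rm(i)] $|\partial_t(\Phi(n_1)-\Phi(n_2))|\lessapprox r\,F^{CK}(a)$.
\item[\rm(ii)] Suppose $n_1<n_2<n_3<n_4$, and let
\begin{equation}\label{rho}
\rho=r^{-2}\sum_{n_1\le p<n_2}\ \sum_{n_3\le q<n_4}|u_{(p,q]}|^2.
\end{equation}
For a real trigonometric polynomial $w$, let $\mathcal N(w)$ be the contribution of the cubic term of \eqref{eq} to $\int w\,\partial_t\rho$. Then
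\[|\mathcal N(w)|\lessapprox\|w\|_{L^\infty}F^{CK}(a)+r^{-1}\int\M(w')(\M v)^4.\]
\end{itemize}
\end{prop}

\begin{proof}
By (S1), the pairs $((n_j)_\ell,\ell)$ for all $\ell$, and $(a_\ell,\ell)$ for $\ell\ge r$, are $CK$-sparse. Comparing the weights with those of \eqref{F}, we get
\begin{equation}\label{inF}
\sum_{\ell\le2^{11}r}\frac\ell r\,B((n_j)_\ell,\ell)+\sum_{\ell\ge2^{11}r}\Big(1+\frac\ell{|a|}\Big)^\eta B(a_\ell,\ell)\lesssim F^{CK}(a).
\end{equation}
Write $u^\ell=P_{[a-\ell,a+\ell]}u$.

(i) We may assume $n_1<n_2$. The derivative equals $2\sum_{n_1\le p<n_2}X_p(u)$, where $X_p(f)=\Im(|f|^2f,P_{k>p}f)$. The sum $\sum_pX_p(v)=\Im(|v|^2v,(\phi_{n_1}-\phi_{n_2})(D)v)$ is bounded by Lemma \ref{kink} with $w=1$, and \eqref{inF}.

For $\ell\ge2^{11}r$, split $u^\ell$ into its two outer pieces $\ell/2<|k-a|\le\ell$, and the two parts of $u^{\ell/2}$ on either side of $p$. In $X_p(u^\ell)-X_p(u^{\ell/2})$, the terms lying entirely to the right of $p$ cancel, because $X_p(P_{k>p}f)=0$. Every other term contains two pieces at distance at least $\ell/2-r$. Lemma \ref{pair} bounds it by $B(a_\ell,\ell)$, up to a power of $\log(|a|+\ell)$. We conclude by \eqref{inF}.

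(ii) We have $\mathcal N(w)=2\Im(|u|^2u,Au)$, where $A=r^{-2}\sum_{p,q}P_{(p,q]}\,w\,P_{(p,q]}$. Only the frequencies $|k|\le2r$ of $w$ matter, and by Lemma \ref{mult} we may discard the others. The function $Au=Av$ has spectrum in $[a-r,a+r]$, and $|Au|\lessapprox\|w\|_{L^\infty}\M(u^r)$. Let $\ell\ge2^{11}r$. If $I$ meets $[a-r,a+r]$, then $I^*$ contains $[a-r,a+r]$. Hence Lemma \ref{pair} applies to
\[(|u^\ell|^2u^\ell-|u^{\ell/2}|^2u^{\ell/2},Au),\]
each term of which contains an outer piece. By \eqref{inF}, these terms contribute $\lessapprox\|w\|_{L^\infty}F^{CK}(a)$.

It remains to bound $\Im(|v|^2v,Av)$. Let $\varphi_1(k)=\#\{p:p<k\}$ and $\varphi_2(k)=\#\{q:q\ge k\}$, with $p$ and $q$ as in \eqref{rho}. Let $w_+$ and $w_-$ be the parts of $w$ with positive and negative frequencies. Comparing matrix entries in the Fourier basis, we find
\[\sum_pP_{k\le p}\,w\,P_{k>p}=[w_-,\varphi_1(D)],\qquad\sum_qP_{k>q}\,w\,P_{k\le q}=[w_+,\varphi_2(D)].\]
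Since $P_{(p,q]}=1-P_{k\le p}-P_{k>q}$, this gives
\[r^2A=w\,(\varphi_1\varphi_2)(D)-[w_-,\varphi_1(D)]\varphi_2(D)-[w_+,\varphi_2(D)]\varphi_1(D).\]
Now $\varphi_1\varphi_2=(n_4-n_3)(\phi_{n_1}-\phi_{n_2})-(n_2-n_1)(\phi_{n_3}-\phi_{n_4})$. So the first term is handled by Lemma \ref{kink} and \eqref{inF}. In the other two, we may cut off $\varphi_1$ and $\varphi_2$ smoothly at distance $O(r)$ from $a$, after which $V_1\lesssim r$ and $V_2\lesssim1$. By Lemma \ref{mult}, these two operators applied to $v$ are pointwise $\lessapprox r\,\M(w')\M v$.
\end{proof}

\subsection{A selection lemma}
Sparse frequencies will be produced by the following lemma. We set
\[\mathcal D(n)=\max_{1\le L\le|n|/2}\frac{m(n,L)}L.\]

\begin{lem}\label{select}
Let $c,r$ be integers with $8\le r\le|c|/4$. Let $\Lambda>0$, $\tau^0\in\R$ and $\Phi^0(n)=\Phi(n)+\tau^0n$. Let $Y$ be a real function on $\mathcal R=[c-r,c+r]$. Assume that $\Phi^0$ and $Y$ are $\Lambda r/4$-Lipschitz on $\mathcal R$, and that for $|n-c|\le r/2$,
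\begin{align*}
m(n,L)&\le\Lambda L&&\text{if }r/4\le L\le|n|/2,\\
|Y(n+l)+Y(n-l)-2Y(n)|&\le l^2\big(\Lambda+\mathcal D(n)/100\big)&&\text{if }l\in\Z,\ 1\le l\le r/2.
\end{align*}
Then every maximizer $n\in\mathcal R$ of $\Phi^0(n)+Y(n)-\Lambda(n-c)^2$ satisfies $\mathcal D(n)\le13\Lambda$.
\end{lem}

\begin{proof}
Comparison with the value at $c$ gives $|n-c|\le r/2$. For an integer $1\le L\le r/4$, comparison with the values at $n\pm2L$ gives
\[L\,m(n,L)\le\sum_k(2L-|k-n|)_+|\hat u(k)|^2=\Phi(n+2L)+\Phi(n-2L)-2\Phi(n)\le4L^2\Big(3\Lambda+\frac{\mathcal D(n)}{100}\Big).\]
Larger values of $L$ are covered by the assumption. Hence $\mathcal D(n)\le12\Lambda+\mathcal D(n)/25$.
\end{proof}

We will combine this with an elementary fact. The maximum of finitely many $\mathcal C^1$ functions of $t$ is Lipschitz, and for almost every $t$ its derivative is that of any function attaining the maximum.

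\section{Bilinear estimates}\label{s3}

\subsection{The iteration}
This section is devoted to the following estimate.

\begin{prop}\label{bil}
Let $\eps>0$ and $K\ge1$. Let $a\in\Z$, let $\ell$ be dyadic, and put $R=|a|+\ell$. Let $\mathcal S\subset\mathcal T$ be the set of times at which $(a,\ell)$ is $K$-sparse. Then, for all $M\ge1$,
\[\int_{\mathcal S}B[P_{\jp k\ge M}u](a,\ell)\,dt\lesssim_{\eps,K}M^{1-2\alpha}R^\eps e(R).\]
\end{prop}

We argue by induction on the statement
\begin{equation}\tag{$H_\beta$}
\int_{\mathcal T}B^K(a,\ell)\,dt\lessapprox R^\beta e(R)\qquad\text{for all $a$, $\ell$ and $K\ge1$}.
\end{equation}
Suppose that it holds for some $0<\beta\le1-\alpha$. In \eqref{F} we have $|a'|+\ell\sim|a|+\ell$, and for each $\ell$ the weights $\ell/(\ell+|a'-a|)$ add up to $O(\log(2+|a|))$. The sum over large $\ell$ converges because $\beta+\eta<\alpha$. Therefore
\begin{equation}\label{intF}
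\int_{\mathcal T}F^K(a)\,dt\lessapprox|a|^\beta e(|a|)\qquad\text{for all }a\ne0.
\end{equation}

Fix $a$ and $\ell$. Put $\delta=\ell/R$ and $\theta=c_0\log^{-4}(2+R)$, where $c_0>0$ is small and depends only on $\alpha$. Partition $[a-4\ell,a+4\ell]$ into $\lessapprox1$ intervals, called \emph{cells}, such that each cell $I$ contains a point $a_I$ with $\operatorname{diam}I\le\theta\delta|a_I|/8$. Singletons are allowed. Two cells $I_1,I_2$ are \emph{distant} if they contain points at distance at least $\ell/16$. Their marked points, labelled so that $|a_1|\le|a_2|$, then satisfy
\[|a_1-a_2|\sim\ell,\qquad|a_2|\sim R.\]
By Lemma \ref{mult},
\begin{equation}\label{cells}
B[P_{\jp k\ge M}u](a,\ell)\lessapprox\sum b(u_{I_1},u_{I_2}),
\end{equation}
where the sum runs over the pairs of distant cells with $\jp{a_1}\gtrsim M$. For such a pair, we have the trivial bound
\begin{equation}\label{triv}
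b(u_{I_1},u_{I_2})\le\|u_{I_1}\|_{L^\infty}^2\|u_{I_2}\|_{L^2}^2\lesssim\#I_1\,\jp{a_1}^{-\alpha}e(R)\lesssim\jp{a_1}^{1-\alpha}e(R).
\end{equation}
In particular, $(H_{1-\alpha})$ holds. The induction step is the following lemma.

\begin{lem}\label{step}
Assume $(H_\beta)$ for some $0<\beta\le1-\alpha$. Then any two distant cells satisfy
\[\int_{\mathcal S}b(u_{I_1},u_{I_2})\,dt\lessapprox\jp{a_1}^{1-2\alpha}R^\beta e(R).\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{bil}]
For all $x\ge1$ we have $\min(x^{1-\alpha},x^{1-2\alpha}R^\beta)\le R^{\beta(1-\alpha)/\alpha}$. Thus \eqref{cells}, \eqref{triv} and Lemma \ref{step} show that $(H_\beta)$ implies $(H_{\beta(1-\alpha)/\alpha})$. Since $(1-\alpha)/\alpha<1$, finitely many steps give $(H_\beta)$ with $\beta<\eps$. One more application of Lemma \ref{step} and \eqref{cells} finishes the proof.
\end{proof}

\subsection{Excursions}
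To prove Lemma \ref{step}, we need to know that a sparse pair remains sparse until a definite amount of flux has been spent.

\begin{lem}\label{exc}
Let $r$ be dyadic with $2^{10}\le r\le2^{-12}|a|$, and let $K\ge K_0$, where $K_0$ is a large constant. Suppose that $(a,r)$ is $K$-sparse at time $t_0$. Put $\lambda=Ke(|a|)/|a|$, $\tau^0=\tau(t_0,a)$, and
\[d(t)=\max_{|p-a|\le|a|/2}\frac{|\tau(t,p)-\tau^0|}{\lambda(r+|p-a|)}.\]
Then $d(t_0)\le1$, and $(a,r)$ is $CK$-sparse whenever $d(t)\le10$. If $d\le10$ on $[t_0,t_1]$ and $d(t_1)=10$, then
\[\lambda r\lessapprox\int_{t_0}^{t_1}F^{CK}(a)\,dt.\]
\end{lem}

\begin{proof}
The first two claims hold because $m(a,L)$ is a difference of two values of $\tau$. Let $p$ attain the maximum at time $t_1$, and put $L=r+|p-a|$. By \eqref{env}, and by conservation of mass if $a<0$, we have $10\lambda L=|\tau(t_1,p)-\tau^0|\lesssim e(|a|)$. Hence $L\le|a|/100$ if $K_0$ is large.

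Take $c=p-L$ if $\tau(t_1,p)>\tau^0$, and $c=p$ otherwise. With $\Phi^0(n)=\Phi(n)+\tau^0n$, consider
\[\Phi^0(c)-\Phi^0(c+L)=\sum_{c\le p'<c+L}(\tau(p')-\tau^0).\]
Its modulus is at most $2\lambda L^2$ at time $t_0$. It is at least $10\lambda L^2$ at time $t_1$, because $\tau$ is monotone in $p'$.

Let $\Lambda$ be a large constant multiple of $\lambda$. For $c'\in\{c,c+L\}$, set
\[G_{c'}(t)=\max_{|n-c'|\le L}\big[\Phi^0(t,n)-\Lambda(n-c')^2\big].\]
For $t\in[t_0,t_1]$, the function $\Phi^0$ is $40\lambda L$-Lipschitz on these ranges. Hence $0\le G_{c'}-\Phi^0(c')\le\lambda L^2$, and $G_c-G_{c+L}$ varies by at least $6\lambda L^2$ between $t_0$ and $t_1$.

On the other hand, by (S1) and (S2), Lemma \ref{select} applies with $Y=0$. So the maximizers are $CK$-sparse, and they lie within $3L$ of $a$. Proposition \ref{flux}(i) gives $|\frac d{dt}(G_c-G_{c+L})|\lessapprox L\,F^{CK}(a)$ almost everywhere. Since $L\ge r$, the lemma follows.
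\end{proof}

\subsection{The interaction Morawetz functional}
\begin{proof}[Proof of Lemma \ref{step}]
If $\theta\delta|a_1|\le2^{11}$, then $\#I_1\lesssim1$, and \eqref{triv} suffices because $-\alpha\le1-2\alpha$. Otherwise, for $i=1,2$, choose a dyadic $r_i$ with $\theta\delta|a_i|/2<r_i\le\theta\delta|a_i|$. Then $2^{10}\le r_i\le2^{-12}|a_i|$ and $I_i\subset[a_i-r_i/4,a_i+r_i/4]$.

We have $\min(\ell,|a_i|)\lesssim\delta|a_i|$. So by (S1) and (S2), both pairs $(a_i,r_i)$ are $K'$-sparse at all times of $\mathcal S$, for some $K'$ with $K_0\le K'\lessapprox1$. Put
\[\lambda_i=K'\frac{e(|a_i|)}{|a_i|},\qquad\mu_i=\lambda_ir_i\sim K'\theta\delta\,e(|a_i|),\qquad F_i=F^{CK'}(a_i),\]
with $C$ large. Note that $\mu_2\lesssim\mu_1$. The difference of group velocities $\nu=|\omega'(a_1)-\omega'(a_2)|$ satisfies
\begin{equation}\label{nu}
\delta|a_1|^{\alpha-1}\lesssim\nu\le2.
\end{equation}
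This is clear if $a_1a_2<0$. Otherwise it follows from $1-x^{1-\alpha}\ge(1-\alpha)(1-x)$, with $x=a_1/a_2$.

Let $t_0\in\mathcal S$, and define $\tau_i^0$, $\Phi_i^0$ and $d_i$ for $(a_i,r_i)$ as in Lemma \ref{exc}. The \emph{excursion} $\mathcal J$ starting at $t_0$ ends when $d_1$ or $d_2$ first reaches $10$, or at the end of $\mathcal T$. We claim that
\begin{equation}\label{one}
\nu\int_{\mathcal J}b(u_{I_1},u_{I_2})\,dt\lessapprox\mu_1\mu_2+\int_{\mathcal J}(\mu_2F_1+\mu_1F_2)\,dt.
\end{equation}

\medskip\noindent\emph{Step 1: the functional.} Let $(c_{i1},c_{i2},c_{i3},c_{i4})=a_i+\frac{r_i}8(-7,-4,4,7)$. Let $\mathbf n=(n_{ij})$ range over the $8$-tuples of integers with $|n_{ij}-c_{ij}|\le r_i/8$. Define $\rho_i$ by \eqref{rho}, with $r=r_i$ and the nodes $n_{i1},\dots,n_{i4}$. Each $\rho_i$ involves $\sim r_i^2$ intervals $(p,q]$, all of which contain $I_i$. Hence, on $\mathcal J$,
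\begin{equation}\label{low}
\int\rho_i\lesssim\mu_i,\qquad b(u_{I_1},u_{I_2})\lessapprox Q:=\iint\kappa(x-y)\rho_1(x)\rho_2(y)\,dx\,dy.
\end{equation}
Let $\Gamma$ be the odd periodic function with $\Gamma'=\kappa-1$, and set
\[\mathcal I(t,\mathbf n)=\operatorname{sgn}(\omega'(a_1)-\omega'(a_2))\iint\Gamma(x-y)\rho_1(x)\rho_2(y)\,dx\,dy.\]
Write $i'=3-i$. With a large constant $C_1$, put
\[A_i=C_1\log(2+R)\frac{\mu_{i'}}{r_i},\qquad\Lambda_i=C_1\lambda_i,\qquad g_{ij}(t,n)=\Phi_i^0(t,n)-\Lambda_i(n-c_{ij})^2.\]
Our Morawetz functional is
\[\mathcal F(t)=\max_{\mathbf n}\Big[\mathcal I(t,\mathbf n)+\sum_{i,j}A_ig_{ij}(t,n_{ij})\Big]-\sum_{i,j}A_i\max_{|n-c_{ij}|\le r_i/8}g_{ij}(t,n).\]
It satisfies $|\mathcal F|\le\max_{\mathbf n}|\mathcal I|\lesssim\mu_1\mu_2$ on $\mathcal J$.

\medskip\noindent\emph{Step 2: the maximizers are sparse.} We can write $\mathcal I=\int w_i\rho_i$, where $w_i=\pm\Gamma*\rho_{i'}$ is real and
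\[\|w_i\|_{L^\infty}\lesssim\mu_{i'},\qquad|\hat w_i(k)|\lesssim\frac{\mu_{i'}}{\jp k},\qquad|w_i'|\lesssim\M\rho_{i'}.\]
Freeze all the nodes except $n=n_{ij}$. First differences of $\mathcal I$ in $n$ are $O(\mu_1\mu_2/r_i)$. A second difference with step $l$ is $r_i^{-2}$ times a sum of $O(r_il)$ terms
\[\int w_i\big(|u_W|^2-|u_{W'}|^2\big),\]
where the intervals $W$ and $W'$ differ only inside $[n-l,n+l]$. Each such term is bounded by a constant times
\[\mu_{i'}\sum_{|k-n|\le l}\ \sum_{|k'-n|\le2r_i}\frac{|\hat u(k)||\hat u(k')|}{\jp{k-k'}}\lesssim\mu_{i'}\,l\,\mathcal D(n)\log(2+R).\]
Indeed, Schur's test handles $|k'-n|\le2l$. By Cauchy--Schwarz, each further dyadic range $|k'-n|\sim L$ contributes to the double sum at most $CL^{-1}(l^2\mathcal D(n))^{1/2}(L^2\mathcal D(n))^{1/2}=Cl\,\mathcal D(n)$.

On $\mathcal J$, the function $\Phi_i^0$ is $20\lambda_ir_i$-Lipschitz on $[a_i-r_i,a_i+r_i]$, and $(a_i,r_i)$ is $CK'$-sparse. So if $C_1$ is large, Lemma \ref{select} applies with radius $r_i/8$, both for $Y=\mathcal I/A_i$ and for $Y=0$. Consequently, all the nodes $n_{ij}$ of a maximizer $\mathbf n$, and all maximizers $n_{ij}'$ of $g_{ij}$, are $CK'$-sparse.

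\medskip\noindent\emph{Step 3: the time derivative.} For almost every $t\in\mathcal J$,
\[\mathcal F'=\partial_t\mathcal I(t,\mathbf n)+\sum_{i,j}A_i\,\partial_t\big(\Phi(n_{ij})-\Phi(n_{ij}')\big).\]
By Proposition \ref{flux}(i), the last sum is $\lessapprox\mu_2F_1+\mu_1F_2$ in modulus.

Next we consider the contribution of the cubic term to $\partial_t\mathcal I$. Let $v_i$ be the function $v$ of Proposition \ref{flux} for $(a_i,r_i)$. Then $\|v_i\|_{L^\infty}^2\lesssim r_i\mu_i$ and $|w_i'|\lessapprox\M(|v_{i'}|^2)$. By Proposition \ref{flux}(ii), this contribution is
\[\lessapprox\mu_2F_1+\mu_1F_2+(\mu_1+\mu_2)\,b(v_1,v_2).\]
Choose a dyadic $\ell'$ with $\ell'/2<|a_1-a_2|\le\ell'$. Since $r_i\lesssim c_0\ell'$, we have $b(v_1,v_2)\le B((a_2)_{\ell'},\ell')$. This pair is $CK'$-sparse by (S1), so $b(v_1,v_2)\lesssim F_2$. As $\mu_2\lesssim\mu_1$, the cubic contribution is also $\lessapprox\mu_2F_1+\mu_1F_2$.

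Finally we turn to the linear term. For $f=u_{(p,q]}$, its contribution to $\partial_t|f|^2$ is $-\partial_xj_f$, where
\[j_f=\sum_{k,k'}\gamma(k,k')\hat f(k)\overline{\hat f(k')}e^{i(k-k')x},\qquad\gamma(k,k')=\int_0^1\omega'(\zeta k+(1-\zeta)k')\,d\zeta.\]
On $[a_i-r_i,a_i+r_i]^2$, the derivatives of order $h\le2$ of $\gamma-\omega'(a_i)$ are $O(r_i^{1-h}|a_i|^{\alpha-2})$. We sum by parts in both variables, as in Lemma \ref{mult}, and use \eqref{nu}. This gives
\[\big|j_f-\omega'(a_i)|f|^2\big|\lesssim r_i|a_i|^{\alpha-2}\log^4(2+R)(\M f)^2\lesssim c_0\,\nu\,\M(|f|^2),\]
with constants depending only on $\alpha$. Let $j_i$ be the current of $\rho_i$, obtained by summing over $p$ and $q$. The linear contribution to $\partial_t\mathcal I$ is
\[\operatorname{sgn}(\omega'(a_1)-\omega'(a_2))\iint(\kappa-1)(x-y)\big[j_1(x)\rho_2(y)-\rho_1(x)j_2(y)\big]\,dx\,dy.\]
Since $|\kappa-1|\lesssim\kappa$ and $\kappa*\kappa\le4\kappa$, it equals $\nu Q-\nu\int\rho_1\int\rho_2+O(c_0\nu Q)$. For small $c_0$, it is therefore at least $\nu Q/2-C\mu_1\mu_2$. Integrating $\mathcal F'$ over $\mathcal J$ and using \eqref{low}, we obtain \eqref{one}.

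\medskip\noindent\emph{Step 4: summation.} The set $\mathcal S$ is closed. Start a first excursion at $\min\mathcal S$, and each new one at the first time of $\mathcal S$ that is not earlier than the end of the previous one. By Lemma \ref{exc}, every excursion stopped by $d_1$ or $d_2$ satisfies $\mu_1\mu_2\lessapprox\int_{\mathcal J}(\mu_2F_1+\mu_1F_2)\,dt$. By \eqref{intF}, there are thus finitely many excursions, and they cover $\mathcal S$. Summing \eqref{one} and using \eqref{intF} again,
\[\nu\int_{\mathcal S}b(u_{I_1},u_{I_2})\,dt\lessapprox\mu_1\mu_2+\int_{\mathcal T}(\mu_2F_1+\mu_1F_2)\,dt\lessapprox\delta\,R^\beta e(|a_1|)\,e(R).\]
The lemma follows from \eqref{nu} and $e(|a_1|)\lesssim|a_1|^{-\alpha}$.
\end{proof}

\section{The modified energy method}\label{s4}

\subsection{Increments of the modified energy}
In this subsection, $N\ge2^{20}$ is dyadic, and $\eps>0$ is an arbitrarily small number which may change from line to line. We assume in addition that, for some $\sigma>1$,
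\begin{equation}\label{decay}
R^\sigma e(R)\text{ is nonincreasing for }R\ge N.
\end{equation}
Constants may now depend on $\sigma$ and $\eps$. Write $P=P_{|k|\le2^{-10}N}$, $v=Pu$ and $h=u-v$.

The bilinear estimates give no gain for the interaction in which two low frequencies create a pair of nearly opposite high frequencies. This interaction is non-resonant, and we remove it by a correction. For $|n-\frac34N|\le\frac N8$, put $\psi_n=\phi_n/\omega$ and
\[Y(n)=\Re\int v^2\,\bar h\,\overline{\psi_n(D)u}.\]
With $\Lambda=C_2e(N)/N$, where $C_2$ is a large constant, the modified energy is
\[\mathcal E_N(t)=\max_{|n-\frac34N|\le\frac N8}\Big[\Phi(t,n)+Y(t,n)-\Lambda\big(n-\tfrac34N\big)^2\Big].\]

\begin{prop}\label{incr}
We have $|Y(n)|\lesssim N^{1-2\eta}e(N)$, and $\displaystyle\int_{\mathcal T}|\mathcal E_N'|\,dt\lesssim N^{1-\eta+\eps}e(N)$.
\end{prop}

\begin{proof}
\emph{The maximizers are sparse.} Only the frequencies $|k|\ge N/2$ of $h$ contribute to $Y$. By \eqref{bern} and \eqref{decay},
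\[|Y(n)|\lesssim\|v\|_{L^\infty}^2\sum_{R\ge N/2}R^{1-\alpha}e(R)\lesssim N^{1-2\eta}e(N).\]
Likewise, $\Phi$ and $Y$ are $O(e(N))$-Lipschitz in $n$. The second difference of $\psi_n$ in $n$, with step $l$, is $(l-|k-n|)_+/\omega(k)$. Applied to $u$, this multiplier gives a function whose supremum is $\lesssim N^{-\alpha}l^2\mathcal D(n)^{1/2}$. Hence the second difference of $Y$ is
\[\lesssim\|v\|_{L^4}^2\,e(N)^{1/2}N^{-\alpha}l^2\mathcal D(n)^{1/2}\lesssim N^{-\eta}\,l^2\Big(\frac{e(N)}N\mathcal D(n)\Big)^{1/2}.\]
So Lemma \ref{select} applies with $\tau^0=0$, if $C_2$ is large. The maximizers $n$ are $K$-sparse with $K\lesssim1$, and $\mathcal E_N'=\partial_t\Phi(n)+\partial_tY(n)$ almost everywhere.

We substitute $u=v+h$ in the first three factors of
\[\partial_t\Phi(n)=2\Im\int|u|^2u\,\overline{\phi_n(D)h}.\]
The term with three factors $v$ vanishes.

\medskip\noindent\emph{Terms with at most one factor $v$.} Decompose around $n$ as in the proof of Lemma \ref{kink}, with $w=1$ and with $\ell$ running over all dyadic numbers. The terms made only of right pieces contain no $v$, and they cancel. By the second part of Lemma \ref{pair}, the other terms at scale $\ell$ are
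\[\lesssim\ell\,(N+\ell)^\eps B(n_\ell,\ell)^{1/2}B[h](n_\ell,\ell)^{1/2}.\]
The pair $(n_\ell,\ell)$ is $CK$-sparse. As time varies, $n_\ell$ takes $O(1+N/\ell)$ values, and $|n_\ell|+\ell\sim N+\ell$. We apply Proposition \ref{bil} to each of these values, with $M=1$ and with $M\sim N$. By \eqref{decay}, the total time integral is
\[\lesssim\sum_\ell(N+\ell)^{1+\eps}N^{-\eta}e(N+\ell)\lesssim N^{1-\eta+\eps}e(N).\]

\medskip\noindent\emph{Terms with two factors $v$.} Use a smooth dyadic partition of unity to write $\phi_n=\sum_{R\ge N/2}\phi^R$, with $\phi^R$ supported in $[R/2,2R]$. Put $\psi^R=\phi^R/\omega$, $P_R=P_{R/4<|k|\le4R}$ and $h_R=P_Ru$. The terms in question add up to
\[\sum_R\Big(4\Im\big(|v|^2h_R,\phi^R(D)h_R\big)+2\Im W_R\Big),\qquad W_R=\int v^2\,\overline{h_R}\,\overline{\phi^R(D)h_R}.\]
Also $Y=\sum_R\Re Y_R$, where $Y_R=\int v^2\,\overline{h_R}\,\overline{\psi^R(D)h_R}$. Since $\omega$ is even, the equation gives
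\begin{equation}\label{nf}
\partial_tY_R=2iW_R+i\int\overline{h_R}\,[\omega(D),v^2]\overline{\psi^R(D)h_R}-2i\int v\,(\omega(D)v)\,\overline{h_R}\,\overline{\psi^R(D)h_R}+Z_R,
\end{equation}
where $Z_R$ collects the sextic terms. The real part of $2iW_R$ cancels $2\Im W_R$. We show that each remaining term is bounded, uniformly in $n$, by a function whose time integral is $\lesssim R^{1-\eta+\eps}e(R)$. By \eqref{decay}, summation over $R$ will then finish the proof.

Proposition \ref{bil}, with $a=0$ and $\ell=R'$, gives for dyadic $M\le R'/4$
\begin{equation}\label{lh}
\int_{\mathcal T}b(\Delta_Mu,\Delta_{R'}u)\,dt\lesssim M^{1-2\alpha}R'^\eps e(R').
\end{equation}
Define the seminorm $\|f\|_R=(\int_{\mathcal T}b(f,h_R)\,dt)^{1/2}$. Summing \eqref{lh} over $M$, with the help of Lemma \ref{mult}, we get
\begin{equation}\label{semi}
\|v\|_R+\|P_{|k|\le R/16}u\|_R+N^{-1/2}\|\omega(D)v\|_R+N^{\eta-1}\|v'\|_R\lesssim R^\eps e(R)^{1/2}.
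\end{equation}

The term $4\Im(|v|^2h_R,\phi^R(D)h_R)$ equals $-2i([\phi^R(D),|v|^2]h_R,h_R)$, and $\phi^R$ has $V_2\lesssim1$. In the commutator of \eqref{nf}, we may cut off $\omega$ smoothly to $|k|\sim R$, so that $V_2\lesssim R^{\alpha-1}$. Moreover $|\psi^R(D)h_R|\lessapprox R^{1-\alpha}\M h_R$. By Lemma \ref{mult}, both commutator terms are $\lessapprox\int\M(vv')(\M h_R)^2$. By \eqref{cs} and \eqref{semi}, the time integral of this quantity is
\[\lesssim\|v\|_R\|v'\|_R\lesssim N^{1-\eta}R^\eps e(R).\]
In the same way, the third term of \eqref{nf} contributes $\lesssim R^{1-\alpha+\eps}N^{1/2}e(R)\lesssim R^{1-\eta+\eps}e(R)$.

\medskip\noindent\emph{The sextic terms.} With $G=|u|^2u$, we have
\begin{equation}\label{Z}
|Z_R|\lessapprox R^{1-\alpha}\int\Big(|v|^2\,\M h_R\,\M(P_RG)+|v|\,|PG|\,(\M h_R)^2\Big).
\end{equation}
Since $1-\alpha+\frac12=1-\eta$, it suffices to bound the time integral of the last integral by $R^{1/2+\eps}e(R)$. Let $U_L=P_{|k|\le L}u$, and write
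\[G=G_0+\sum_{R'\ge R/8}G_{R'},\qquad G_0=|U_{R/16}|^2U_{R/16},\qquad G_{R'}=|U_{R'}|^2U_{R'}-|U_{R'/2}|^2U_{R'/2}.\]
We have $P_RG_0=0$, and $|G_{R'}|\lesssim R'^{1-\alpha}|\Delta_{R'}u|$ by \eqref{bern}. By \eqref{cs}, \eqref{lh} and \eqref{decay}, the first part of the integral in \eqref{Z} contributes
\[\lesssim\sum_{R'\ge R/8}R'^{1-\alpha+\eps}e(R')^{1/2}e(R)^{1/2}\lesssim R^{1-\alpha+\eps}e(R).\]
This is acceptable because $1-\alpha<\frac12$.

The second part contributes $\lessapprox\|v\|_R\|PG\|_R$. By \eqref{bern} and \eqref{semi}, $\|PG_0\|_R\lesssim R^{1-\alpha+\eps}e(R)^{1/2}$. In $PG_{R'}$, the output frequency has modulus at most $R'/64$, while one input frequency has modulus larger than $R'/2$. By \eqref{diam}, two of the three inputs are at distance at least $R'/5$. We cut the inputs into intervals as in Lemma \ref{pair}, and put the third factor in $L^\infty$. Together with Proposition \ref{bil}, this gives
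\[\|PG_{R'}\|_{L^2(\mathcal T\times\T)}\lesssim R'^{\frac{1-\alpha}2+\eps}\Big(\int_{\mathcal T}B(0,R')\,dt\Big)^{1/2}\lesssim R'^{-\eta+\eps}.\]
These bounds are summable in $R'$, and $\|h_R\|_{L^\infty}\lesssim R^{1/2}e(R)^{1/2}$. Hence $\|PG\|_R\lesssim R^{1/2+\eps}e(R)^{1/2}$, as required.
\end{proof}

\subsection{End of the proof of Theorems \ref{main} and \ref{foc}}\label{end}
For $s>\frac12$, the space $H^s$ is an algebra. The standard theory provides a unique local solution, which depends continuously on the data, keeps any higher regularity, and exists as long as its $H^s$ norm stays bounded. By time reversal and approximation, it is therefore enough to prove \eqref{bound} at time $T$ for a nonzero smooth solution on $[0,T]$.

By the conservation laws, $2\sum_k\jp k^\alpha|\hat u(t,k)|^2\le E$ for all $t$, with $E$ controlled by $\|u_0\|_{H^s}$. Put $\sigma=s+\frac12$ and $\sigma'=2s+1$, so that $1<\sigma<2s<\sigma'$. Let $N_*\ge2^{20}$ be a number to be chosen, and define
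\begin{align*}
e_0(N)&=\sum_k|\hat u_0(k)|^2\min\big((\jp k/N)^\sigma,(\jp k/N)^{\sigma'}\big),\\
e(N)&=E\min\big(N^{-\alpha},N_*^{\sigma'-\alpha}N^{-\sigma'}\big)+2^{\sigma'+5}e_0(N).
\end{align*}
Then $e$ is an envelope, $e(1)$ is bounded independently of $N_*$, and \eqref{decay} holds for $N\ge N_*$. Moreover,
\begin{equation}\label{sum}
\sum_{N\text{ dyadic}}N^{2s}e(N)\lesssim EN_*^{2s-\alpha}+\|u_0\|_{H^s}^2.
\end{equation}

Consider the function
\[\Theta(t)=\sup_{N\text{ dyadic}}\frac1{e(N)}\sum_{\jp k\ge N}|\hat u(t,k)|^2.\]
It is continuous, because $u$ is smooth and $e(N)\gtrsim N^{-\sigma'}$. Also $\Theta(0)\le\frac12$. Suppose that $\Theta\le1$ on $[0,t]$, with $t\le T$. The ratios with $N\le N_*$ are at most $\frac12$, by the choice of $E$.

For $N>N_*$, we apply Proposition \ref{incr} on successive unit intervals. Since $\Phi(0,N/2)\le2^{\sigma'}Ne_0(N)$, we obtain
\[\sum_{k\ge N}|\hat u(t,k)|^2\le\frac4N\Phi\big(t,\tfrac34N\big)\le2^{\sigma'+2}e_0(N)+C(1+T)N^{-\eta+\eps}e(N).\]
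The same bound holds for $k\le-N$, because $u(t,-x)$ is also a solution. The constant $C$ does not depend on $N_*$. We choose $N_*\sim(1+T)^{1/(\eta-\eps)}$, large enough that $C(1+T)N_*^{-\eta+\eps}\le\frac18$. Then $\Theta(t)\le\frac12$. By continuity, $\Theta\le\frac12$ on all of $[0,T]$, and \eqref{sum} yields
\[\|u(T)\|_{H^s}\lesssim N_*^{s-\alpha/2}\lesssim(1+T)^{\frac{s-\alpha/2}{\eta-\eps}}.\]
As $\eta=\alpha-\frac12$ and $\eps$ is arbitrary, this proves Theorem \ref{main}.

For the focusing equation, the bound $E$ is part of the assumption. Sections \ref{s2} and \ref{s3} do not use the sign of the cubic term, and in Proposition \ref{incr} we only have to replace $Y$ by $-Y$. Finally, if $\|u_0\|_{H^{\alpha/2}}$ is small, the conservation laws, the embedding $H^{\alpha/2}\subset L^4$ and a continuity argument keep $\|u(t)\|_{H^{\alpha/2}}$ small. This proves Theorem \ref{foc}.\qed

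\appendix
\section{Some comments on the thresholds $\alpha=\frac23$ and $\alpha=\frac12$}

Appendix B of \cite{Th} observes that the range $\alpha>\frac12$ would follow from the estimate
\[\|e^{-it|D|^\alpha}f\|_{L^4((0,1)\times\T)}\lesssim\|f\|_{H^\gamma}\]
with $\gamma=\frac{1-\alpha}4$, and asks whether it holds. The usual Knapp example (compare \cite{CHKL}) shows that it does not. Take $f=\sum_{0\le j<L}e^{i(N+j)x}$, where $L$ is the integer part of $cN^{1-\alpha/2}$ and $c$ is small. For $0\le t\le1$ and $|x-\alpha N^{\alpha-1}t|\le c/L$, the phases of the $L$ terms of $e^{-it|D|^\alpha}f$ differ by $O(c)$. So the left-hand side is $\gtrsim L^{3/4}$, whereas $\|f\|_{H^\gamma}\sim N^\gamma L^{1/2}$. This forces $\gamma\ge\frac14-\frac\alpha8$, which is the exponent leading to $\alpha>\frac23$ in \cite{Th}. That threshold therefore cannot be lowered by improving this linear estimate.

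In our proof, the condition $\alpha>\frac12$ enters through the factor $\jp{a_1}^{1-2\alpha}$ of Lemma \ref{step}. At $\alpha=\frac12$ this gain disappears, and the map $\beta\mapsto\beta(1-\alpha)/\alpha$ is no longer a contraction. We do not know whether all smooth solutions are global for $\alpha\le\frac12$.

\end{document}
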